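\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathrm{B}}
\newcommand{\zz}{\mathrm{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the high-dimensional scaling limits of the
Bouncy Particle and Zig-Zag samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
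\maketitle

\begin{abstract}
Bierkens, Kamatani and Roberts identified the high-dimensional limits of the
Bouncy Particle Sampler (BPS) and the Zig-Zag sampler (ZZ) for a standard normal
target. Their central result is that the negative log-density and the coordinates
of BPS, accelerated by a factor equal to the dimension, converge to
Ornstein--Uhlenbeck processes. We give one short proof of both limits, which also
yields their joint convergence to independent processes. The drift of the
log-density comes from a Hermite expansion and stationarity, and the drift of the
coordinates then follows from rotational symmetry. No Stein or Poisson equation is
solved, and no ergodic property of the fast variable is used. The only functional
limit theorem needed is the one for martingales. Short proofs of the other four
scaling limits of those authors are included.
\end{abstract}

\section{Introduction}

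The Bouncy Particle Sampler \citep{PdW,BVD} and the Zig-Zag sampler \citep{BFR}
are Monte Carlo methods built from piecewise deterministic Markov processes
\citep{Davis}. In the tradition of \citet{RGG}, their cost in high dimension can be
measured by the acceleration of time under which a given statistic has a
non-trivial limit. \citet{BKR}, referred to below as BKR, found these limits for
three statistics of each sampler when the target is standard normal. The two
diffusion limits for BPS are the hardest of the six results. They underlie the
$O(d^2)$ cost estimate for BPS and the rule for tuning its refreshment rate; see
the survey of \citet{Survey}.

The closest later work is that of \citet{SK}. They prove the corresponding
log-density limit for Forward Event-Chain Monte Carlo by a semimartingale argument,
combined with the techniques of BKR when there is refreshment. They also evaluate
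the BPS diffusion coefficient in closed form by solving a Poisson equation.
\citet{DPBD} study a regime with less frequent refreshment, in which the limit is
not a diffusion. We know of no earlier simplification of the proofs of BKR.

The purpose of this paper is to give one. We keep the hypotheses and the notation
of BKR, and use none of their lemmas. Their results are quoted with the numbering
of the arXiv version.

\subsection{The two samplers}

Both samplers move a position $\xi_t\in\RR^d$ with a piecewise constant velocity
$v_t$, so that $\xi_t=\xi_0+\int_0^tv_s\,\dif s$. The target is $\cN(0,I_d)$. We
always draw $\xi_0$ from the target and, independently, $v_0$ from the uniform law
on the set of velocities. Superscripts $\zz$ and $\bp$ distinguish the samplers.
Let $N,N^1,N^2,\dots$ be independent Poisson measures on $\RR_+^2$ with unit
intensity, independent of the initial state.

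\subsubsection{Zig-Zag sampler}

The velocity lies in $\{-1,1\}^d$. Its $i$th component changes sign at time $t$ if
$N^i$ has an atom $(t,z)$ with $z\le\xi_{i,t}v_{i,t-}$, that is, at rate
$(\xi_iv_i)^+$.

\subsubsection{Bouncy Particle Sampler}

The velocity lies on the unit sphere, whose uniform law is denoted by $\psi_d$. A
\emph{bounce}
\begin{equation}\label{eq:bounce}
v\longmapsto v-2\langle\xi,v\rangle\,\xi/\|\xi\|^2
\end{equation}
occurs at time $t$ if $N$ has an atom $(t,z)$ with
$z\le\langle\xi_t,v_{t-}\rangle$. At the points $\tau_1<\tau_2<\cdots$ of an
independent Poisson process of rate $\rho>0$, the velocity is \emph{refreshed},
that is, replaced by an independent draw from $\psi_d$. The rate $\rho$ does not
depend on $d$, and we put $\tau_0=0$.

\subsection{Properties in fixed dimension}\label{sec:fixed}

With the above initial law both samplers are stationary \citep{BFR,BVD}. So is BPS
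without refreshment: on $[0,t]$ it agrees with the refreshed sampler with
probability at least $e^{-\rho t}$, and we may let $\rho\downarrow0$.

Let $\cT$ increase at unit speed and change sign at rate $\cT^+$:
\begin{equation}\label{eq:T}
\cT_t=\cT_0+t-2\int_{(0,t]\times\RR_+}\cT_{s-}1_{\{z\le\cT_{s-}\}}\,N(\dif s,\dif z),
\qquad \cT_0\sim\cN(0,1).
\end{equation}
Jumps preserve $|\cT|$, so
\begin{equation}\label{eq:path}
|\cT_t|\le|\cT_0|+t,\qquad \cT_t^2-\cT_0^2=2\int_0^t\cT_s\,\dif s .
\end{equation}
In particular there are finitely many jumps in bounded time, and the path is a
function of $(\cT_0,N)$. As BKR observed, $\cT$ occurs in both samplers. For ZZ,
the products $\xi_{i,t}v_{i,t}$ are independent copies of $\cT$. For BPS without
refreshment, $\langle\xi_t,v_t\rangle$ solves \eqref{eq:T} in every dimension,
because $\|v_t\|=1$ and \eqref{eq:bounce} reverses the sign of
$\langle\xi,v\rangle$. It follows that $\cT$ is stationary. Its covariance
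\[
K(s,t)=\EE[\cT_s\cT_t]=K(|t-s|,0)
\]
is bounded by $1$ in absolute value, and is continuous by \eqref{eq:path} and
dominated convergence.

\subsection{Summary of the results}

The main result is Theorem~\ref{thm:main}. It contains Theorems 2.8 and 2.10 of
BKR, and also the asymptotic independence which they remark on without proof. Its
proof occupies Appendices~\ref{sec:prelim} and~\ref{sec:mainproof}. The remaining
four limits are Theorems~\ref{thm:zz}--\ref{thm:angular}, and the main proof does
not depend on them. Table~\ref{tab:tools} shows what is replaced in each case.

\begin{table}[ht!]
\begin{center}\small
\begin{tabular}{p{0.21\textwidth}p{0.39\textwidth}p{0.29\textwidth}}
Limit (Thm.\ in BKR) & Ingredients in BKR & Ingredients here\\
\hline
BPS log-density (2.8) & Weighted form of the bound of \citet{DF}; Stein's equation
and growth of its solution; geometric ergodicity of $\cT$;
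$\int_0^\infty K(s,0)\dif s=0$ & Lemma~\ref{lem:hermite} and the equality of two
variances\\[2pt]
BPS coordinates (2.10) & Separate analysis of the compensator of the bounces,
through three approximation lemmas & Symmetry and the log-density
computation\\[2pt]
BPS angular momentum (2.6) & Convergence of semimartingale characteristics &
A coupling\\[2pt]
ZZ angular momentum and log-density (2.2, 2.4) & Theorem of \citet{Hahn};
derivatives of $K$; Slepian's lemma & Martingale plus a $1/2$-H\"older
process\\[2pt]
ZZ coordinates (2.5) & Ergodicity quoted from \citet{BD} & Direct argument
\end{tabular}
\caption{Comparison of the proofs.}\label{tab:tools}
\end{center}
\end{table}

Several elements of the main proof are due to BKR. These are the passage to the
chain of positions at refreshment times, the variance computation \eqref{eq:m}, and
the comparison of the motion between refreshments with a straight line. Our
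contribution is the way the two drifts are obtained, which is where most of their
work lies. The tools for this are classical. Orthogonal polynomials are a standard
means of analysing conditional expectations of the kind in Lemma~\ref{lem:hermite};
see \citet{CCL} and \citet{Johnson}. The identity \eqref{eq:cov} is familiar from
the theory of exchangeable pairs \citep{Stein}, although it needs only equal
marginals.

\section{High-dimensional limits}

Fix $k\ge1$, let $d\ge k$, and write $\pi_k\xi=(\xi_1,\dots,\xi_k)$. Unless stated
otherwise, limits are taken as $d\to\infty$, and processes converge in law in the
Skorohod topology on $[0,\infty)$.

\begin{remark}[Proof strategy]
Let $D$ be the displacement of BPS between two refreshments, starting at $\xi$, and
let $\Delta$ be the change in $\|\xi\|^2$. The law of $\Delta$ does not depend on
$d$. A Hermite expansion shows that $\EE[\Delta\mid\xi]$ is, to the required order,
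the linear regression of $\Delta$ on $\|\xi\|^2$, and stationarity fixes the slope.
By symmetry $\EE[D\mid\xi]$ is a multiple of $\xi$, and the multiple is read off
from $2\langle D,\xi\rangle=\Delta-\|D\|^2$.
\end{remark}

We use the martingale functional central limit theorem in Lyapunov's form; see
Theorem 7.1.4 of \citet{EK} or Theorem VIII.3.22 of \citet{JS}.

\begin{prop}\label{prop:fclt}
Let $M^d$ be c\`adl\`ag square-integrable martingales in a fixed Euclidean space,
with $M^d_0=0$ and predictable covariation matrices $\langle M^d\rangle$. Suppose
that for a constant matrix $\Sigma$ and every $T>0$,
\[
\langle M^d\rangle_T\to T\Sigma\ \text{ in probability},\qquad
\EE\sum_{t\le T}\|M^d_t-M^d_{t-}\|^4\to0 .
\]
Then $M^d$ converges to a Brownian motion $M$ with covariance matrix $\Sigma$.
\end{prop}

If, in addition, $V^d$ is a random vector measurable at time $0$ which converges in
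law to $V$, then $(V^d,M^d)$ converges to $(V,M)$ with $V$ and $M$ independent. To
see this, apply the proposition under $\PP(\,\cdot\mid V^d\in E)$, for continuity
sets $E$ of $V$ with positive probability.

\subsection{Limits of the Zig-Zag sampler}

The angular momentum, negative log-density and coordinate processes of ZZ are
\[
S^{\zz,d}_t=\frac{\langle\xi^{\zz,d}_t,v^{\zz,d}_t\rangle}{\sqrt d},\qquad
Y^{\zz,d}_t=\frac{\|\xi^{\zz,d}_t\|^2-d}{\sqrt d},\qquad
Z^{\zz,d,k}_t=\pi_k\xi^{\zz,d}_t .
\]
The next two theorems are proved in Appendix~\ref{app:zz}.

\begin{thm}\label{thm:zz}
The pair $(S^{\zz,d},Y^{\zz,d})$ converges to a continuous, centred, stationary
Gaussian process $(S^\zz,Y^\zz)$, and is asymptotically independent of
$Z^{\zz,d,k}$. The covariance functions of $S^\zz$ and $Y^\zz$ are $K$ and
\[
L(s,t)=2-2\int_s^t\!\int_s^tK(u,w)\,\dif u\,\dif w .
\]
The paths of $Y^\zz$ are differentiable, with derivative $2S^\zz$. The process
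$S^\zz$ is not Markov. Almost surely, its paths are locally $\alpha$-H\"older
continuous for every $\alpha\in(0,1/2)$ and for no $\alpha\ge1/2$.
\end{thm}

\begin{thm}\label{thm:zzcoord}
The process $Z^{\zz,d,k}$ has the same law for all $d\ge k$, and is ergodic. Hence,
for $f\in L^1(\cN(0,I_k))$, the average $T^{-1}\int_0^Tf(Z^{\zz,d,k}_t)\,\dif t$
tends almost surely to $\int f\,\dif\cN(0,I_k)$ as $T\to\infty$.
\end{thm}

\subsection{Limits of the Bouncy Particle Sampler}

For BPS the last two statistics are accelerated by a factor $d$:
\[
S^{\bp,d}_t=\langle\xi^{\bp,d}_t,v^{\bp,d}_t\rangle,\qquad
Y^{\bp,d}_t=\frac{\|\xi^{\bp,d}_{td}\|^2-d}{\sqrt d},\qquad
Z^{\bp,d,k}_t=\pi_k\xi^{\bp,d}_{td}.
\]
Let $S^\bp$ follow \eqref{eq:T}, except that at each of the times
$\tau_1,\tau_2,\dots$ it restarts from an independent $\cN(0,1)$ value. The proofs
for this subsection are in Appendix~\ref{app:bps}.

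\begin{thm}\label{thm:angular}
The process $S^{\bp,d}$ converges to $S^\bp$. On each bounded time interval the
laws converge in total variation.
\end{thm}

\begin{thm}[Main theorem]\label{thm:main}
Let $\rho>0$ and $\sigma(\rho)^2=8\int_0^\infty e^{-\rho s}K(s,0)\,\dif s$. The
pair $(Y^{\bp,d},Z^{\bp,d,k})$ converges to the stationary solution $(Y,Z)$ of
\begin{equation}\label{eq:OU}
\dif Y_t=-\frac{\sigma(\rho)^2}{4}\,Y_t\,\dif t+\sigma(\rho)\,\dif W_t,\qquad
\dif Z_t=-\rho^{-1}Z_t\,\dif t+\sqrt{2\rho^{-1}}\,\dif W^k_t ,
\end{equation}
where $W$ and $W^k$ are independent standard Brownian motions in $\RR$ and $\RR^k$.
In particular $Y$ and $Z$ are independent. For every $f\in L^1(\cN(0,I_k))$,
\begin{equation}\label{eq:lln}
\frac1T\int_0^Tf(Z^{\bp,d,k}_t)\,\dif t\longrightarrow\int f\,\dif\cN(0,I_k)
\quad\text{in $L^1$ as }\min(d,T)\to\infty .
\end{equation}
\end{thm}

The existence of a best refreshment rate is a by-product.

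\begin{cor}\label{cor:rho}
We have $0<\sigma(\rho)^2\le8\min(\rho,\rho^{-1})$, and $\sigma(\rho)^2$ attains
its supremum over $\rho\in(0,\infty)$.
\end{cor}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses only the pathwise description of $\cT$ and
its stationarity. The long-time behaviour of $\cT$ plays no part, since it is never
run for longer than one exponential time. The proof also explains the factor $1/4$
in \eqref{eq:OU}, which is forced by \eqref{eq:cov}.

The argument relies on refreshment and on the Gaussian target. It therefore does
not cover the limit of \citet{SK} at $\rho=0$. Nor do we revisit the supplementary
results of BKR on non-Gaussian targets and on geometric ergodicity of $\cT$ and
$S^\bp$, which are not needed for the six limits.

\appendix

\section{Convergence of the Zig-Zag sampler}\label{app:zz}

\subsection{Proof of Theorem \ref{thm:zz}}

With the independent copies $\cT^i_t=\xi_{i,t}v_{i,t}$ of $\cT$,
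\[
(S^{\zz,d}_t,Y^{\zz,d}_t)=d^{-1/2}\sum_{i=1}^d\bigl(\cT^i_t,\,(\cT^i_t)^2-1\bigr).
\]
By the central limit theorem the finite-dimensional laws converge to those of a
centred stationary Gaussian process. The covariance of its first component is $K$.
By \eqref{eq:path}, that of the second is
$\Cov(\cT_s^2,\cT_t^2)=2-\frac12\EE[(\cT_t^2-\cT_s^2)^2]=L(s,t)$.

Put $b(x)=1-2(x^+)^2$, so that $\EE[b(\cT_0)]=0$ and $\EE[b(\cT_0)^2]=5$.
Compensating the jumps in \eqref{eq:T} gives
\[
S^{\zz,d}=S^{\zz,d}_0+J^d+M^d,\qquad
J^d_t=\int_0^td^{-1/2}\sum_{i=1}^db(\cT^i_s)\,\dif s,
\]
where $M^d$ is a martingale with
\[
\langle M^d\rangle_T=\frac4d\sum_{i=1}^d\int_0^T\{(\cT^i_s)^+\}^3\dif s,\qquad
\EE\sum_{t\le T}|M^d_t-M^d_{t-}|^4=\frac{16T}{d}\,\EE[(\cT_0^+)^5].
\]
By the law of large numbers and Proposition~\ref{prop:fclt}, $M^d$ converges to a
non-degenerate Brownian motion $M$. By the Cauchy--Schwarz inequality,
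\[
\EE\sup_{s<t\le T}\frac{|J^d_t-J^d_s|^2}{t-s}
\le\EE\int_0^T\Bigl(\frac{\dif J^d_t}{\dif t}\Bigr)^2\dif t=5T .
\]
So $J^d$ is tight by the Arzel\`a--Ascoli theorem. By lower semicontinuity each
limit point $J$ obeys the same bound, and is thus locally $1/2$-H\"older. As
$Y^{\zz,d}_t=Y^{\zz,d}_0+2\int_0^tS^{\zz,d}_s\dif s$, the pair
$(S^{\zz,d},Y^{\zz,d})$ is tight with continuous limit points. It therefore
converges, and passing to a subsequence we can realise its limit as
\[
S^\zz=S^\zz_0+J+M,\qquad Y^\zz_t=Y^\zz_0+2\int_0^tS^\zz_s\,\dif s .
\]
This gives the derivative of $Y^\zz$. Brownian paths have the stated H\"older
properties, and adding a locally $1/2$-H\"older function does not change them.
Deleting the terms $i\le k$ from the sums makes them independent of $Z^{\zz,d,k}$,
and by \eqref{eq:path} the change is negligible on bounded intervals. This gives
the asymptotic independence.

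If $S^\zz$ were Markov, conditioning on $S^\zz_{t/2}$ would give
$K(t,0)=K(t/2,0)^2\ge0$ for all $t$. As $K$ is continuous and $K(0,0)=1$, this
forces $L(0,t)\to-\infty$ as $t\to\infty$, contradicting $|L|\le2$. \qed

\subsection{Proof of Theorem \ref{thm:zzcoord}}

The first $k$ positions and velocities form a $k$-dimensional Zig-Zag process
$x_t=(\xi_t,v_t)$, whatever the value of $d$. Let $I$ be a shift-invariant event
and $\varphi(x)=\PP(I\mid x_0=x)$. Then $\varphi(x_t)$ is a bounded stationary
martingale converging to $1_I$. Its second moment is constant, so
$\varphi(x_t)=\varphi(x_0)=1_I$ almost surely for each $t$. It suffices to show
that $\varphi$ is almost everywhere constant.

From any state, there is positive probability of no switch before time $t$. Hence,
for each $t\ge0$ and each $v$,
\begin{equation}\label{eq:transport}
\varphi(\xi+tv,v)=\varphi(\xi,v)\quad\text{for almost every }\xi .
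\end{equation}
Let $v'$ be $v$ with its $i$th sign reversed. On the event that the only switch in
$[0,1]$ is from $v$ to $v'$, its time and place $(s,\eta)$ have a positive density
on $(0,1)\times\{\eta:\eta_iv_i>0\}$. So
$\varphi(\eta-sv,v)=\varphi(\eta+(1-s)v',v')$ almost everywhere on this set. By
\eqref{eq:transport} and Fubini's theorem, $\varphi(\eta,v)=\varphi(\eta,v')$ for
almost every $\eta$ with $\eta_iv_i>0$. Exchanging $v$ and $v'$ covers the other
half-space. Thus, up to null sets, $\varphi$ depends on the position only. By
\eqref{eq:transport} it is invariant under the translations $tv$, which generate
$\RR^k$, so it is constant. The last assertion is Birkhoff's theorem. \qed

\section{Convergence of the Bouncy Particle Sampler}\label{app:bps}

\subsection{Preliminary results}\label{sec:prelim}

\subsubsection{Averaging over the velocity}

Let $\xi\sim\cN(0,I_d)$ and $v\sim\psi_d$ be independent. Then
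$G=\langle\xi,v\rangle$ is standard normal. Conditioning on $\xi$ in $\EE[G^2]=1$
and $\EE[G^4]=3$ shows that, for any unit vector $e$,
\begin{equation}\label{eq:sphere}
\EE[\langle e,v\rangle^2]=\frac1d,\qquad
\EE[\langle e,v\rangle^4]=\frac{3}{d(d+2)}\le\frac3{d^2}.
\end{equation}

\begin{lem}\label{lem:hermite}
For every $g\in L^2(\cN(0,1))$,
\[
\EE[g(G)\mid\xi]=\EE[g(G)]
+\frac12\Cov\bigl(g(G),G^2\bigr)\Bigl(\frac{\|\xi\|^2}{d}-1\Bigr)+\varepsilon,
\qquad \EE[\varepsilon^2]\le\frac{3}{d^2}\,\EE[g(G)^2].
\]
\end{lem}

\begin{proof}
Write $g=\sum_ja_jH_j$ in the orthonormal Hermite basis, in which $H_0=1$ and
$H_2(x)=(x^2-1)/\sqrt2$. Given $\xi$, the odd polynomials $H_1(G)$ and $H_3(G)$
have mean zero, and $H_2(G)$ has mean $(\|\xi\|^2/d-1)/\sqrt2$. Hence the formula
holds with $\varepsilon=\EE[r(G)\mid\xi]$, where $r=\sum_{j\ge4}a_jH_j$.

Recall Mehler's identity: $\EE[H_i(G)H_j(G')]=c^j1_{\{i=j\}}$ for jointly normal
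standard variables with correlation $c$ \citep[Proposition 2.2.1]{NP}. Take
$G'=\langle\xi,v'\rangle$, with $v'\sim\psi_d$ independent of $(\xi,v)$. Given
$\xi$, the variables $G$ and $G'$ are independent and identically distributed.
Given $(v,v')$, they are jointly normal with correlation $\langle v,v'\rangle$.
Therefore
\[
\EE[\varepsilon^2]=\EE[r(G)r(G')]=\EE\sum_{j\ge4}a_j^2\langle v,v'\rangle^j
\le\EE[\langle v,v'\rangle^4]\sum_ja_j^2 ,
\]
and \eqref{eq:sphere} finishes the proof.
\end{proof}

\subsubsection{The motion between two refreshments}

Let $X_n=\xi^{\bp,d}_{\tau_n}$. From now on $(\xi_t,v_t)_{t\ge0}$, without
superscripts, is the stationary sampler with no refreshment, built from the same
initial state and the same $N$. Put $\cT_t=\langle\xi_t,v_t\rangle$. The time
$\tau=\tau_1$ is exponential with rate $\rho$ and independent of this process, so
$X_1=\xi_\tau\sim\cN(0,I_d)$. Consequently $(X_n)$ is a stationary Markov chain,
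and the pieces of the trajectory between successive refreshments all have the same
law.

Since $\dif\|\xi_t\|^2=2\cT_t\,\dif t$, we get from \eqref{eq:path}
\begin{equation}\label{eq:radius}
\|\xi_t\|^2-\|\xi_0\|^2=\cT_t^2-\cT_0^2,\qquad
|\cT_t^2-\cT_0^2|\le(|\cT_0|+t)^2 .
\end{equation}
Thus
\[
\Delta:=\|X_1\|^2-\|X_0\|^2=\cT_\tau^2-\cT_0^2=2\int_0^\tau\cT_t\,\dif t
\]
is a function of $(\cT_0,N,\tau)$ which does not involve $d$, and it has moments of
all orders. Its second moment is
\begin{equation}\label{eq:m}
m:=\EE[\Delta^2]=4\int_0^\infty\!\!\int_0^\infty e^{-\rho\max(s,t)}K(s,t)\,\dif s\,\dif t
=\frac8\rho\int_0^\infty e^{-\rho u}K(u,0)\,\dif u=\frac{\sigma(\rho)^2}{\rho}.
\end{equation}
We have $m>0$, because $\Delta>0$ when $\cT_0>0$ and no bounce precedes $\tau$.
Finally, $\cT_0^2+\Delta=\cT_\tau^2$ has the same law as $\cT_0^2$. Equating means
and variances gives
\begin{equation}\label{eq:cov}
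\EE[\Delta]=0,\qquad \Cov(\Delta,\cT_0^2)=-m/2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:angular}}

Let $d\ge4$. Given the past, a refreshment at distance $r$ from the origin sends
$S^{\bp,d}$ to a value with density proportional to
$\{(1-s^2/r^2)^+\}^{(d-3)/2}$. Let $\epsilon_d(r)\in[0,1]$ be the total variation
distance between this law and $\cN(0,1)$. If $r^2/d\to1$, the unnormalised density
tends to $e^{-s^2/2}$ and is eventually bounded by $e^{-s^2/4}$, so
$\epsilon_d(r)\to0$. As $\|X_0\|^2/d\to1$ in probability,
$\EE[\epsilon_d(\|X_0\|)]\to0$.

Run $S^{\bp,d}$ and $S^\bp$ with the same initial value, the same $N$ and the same
times $\tau_n$. At each $\tau_n$, couple their new values maximally, conditionally
on the past. Both processes follow \eqref{eq:T} between refreshments, so they agree
until one of these couplings fails. For any $n$, the probability that they differ
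on $[0,T]$ is therefore at most $\PP(\tau_n\le T)+n\,\EE[\epsilon_d(\|X_0\|)]$. Let
$d\to\infty$ and then $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Write $F(\xi)=\bigl(d^{-1/2}(\|\xi\|^2-d),\,\pi_k\xi\bigr)\in\RR^{1+k}$, and set
\[
U_n=(y_n,z_n)=F(X_n),\qquad \delta_n=U_{n+1}-U_n,\qquad
\omega_n=\sup_{\tau_n\le t\le\tau_{n+1}}\|F(\xi^{\bp,d}_t)-U_n\| .
\]
The mean duration of a step on the accelerated clock, and the coefficients of
\eqref{eq:OU}, are
\[
h=\frac1{\rho d},\qquad A=\diag\bigl(\rho m/4,\ \rho^{-1}I_k\bigr),\qquad
\Sigma=\diag\bigl(\rho m,\ 2\rho^{-1}I_k\bigr).
\]

\subsubsection{Moments of one step}

\begin{lem}\label{lem:step}
As $d\to\infty$,
\[
h^{-1}\EE[\delta_0\mid X_0]+AU_0\to0\ \text{ in }L^2,\qquad
h^{-1}\EE[\delta_0\delta_0^\top\mid X_0]\to\Sigma\ \text{ in }L^1,\qquad
\EE[\omega_0^4]=O(h^2).
\]
\end{lem}

\begin{proof}
Put $D=X_1-X_0$. Then $\|D\|\le\tau$ and $\delta_0=(d^{-1/2}\Delta,\pi_kD)$.

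\emph{The log-density.} For $j=1,2$, the function
$g_j(x)=\EE[\Delta^j\mid\cT_0=x]$ lies in $L^2(\cN(0,1))$ and does not depend on
$d$. Since $(N,\tau)$ is independent of $(X_0,v_0)$, we have
$\EE[\Delta^j\mid X_0]=\EE[g_j(\langle X_0,v_0\rangle)\mid X_0]$. Apply
Lemma~\ref{lem:hermite} to $g_1$ and $g_2$, using \eqref{eq:cov} and
$\EE[y_0^2]=2$. With errors measured in $L^2$, this gives
\begin{equation}\label{eq:radial}
\EE[\Delta\mid X_0]=-\frac{m}{4\sqrt d}\,y_0+O(d^{-1}),\qquad
\EE[\Delta^2\mid X_0]=m+O(d^{-1/2}).
\end{equation}
These are the two required limits for the first component of $\delta_0$.

\emph{Second moments of the coordinates.} A bounce at time $t$ changes the velocity
by a vector of length $2\cT_{t-}/\|\xi_t\|$. By \eqref{eq:T}, the numbers
$2\cT_{t-}$ for the bounces in $[0,\tau]$ sum to $\cT_0+\tau-\cT_\tau$. Hence, on
the event $\{\|X_0\|>\tau\}$,
\[
\|D-\tau v_0\|\le\tau\,\frac{\cT_0+\tau-\cT_\tau}{\|X_0\|-\tau}.
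\]
The law of $(\tau,\cT_0,\cT_\tau)$ is fixed, and $\|X_0\|\to\infty$ in probability.
As $\|D-\tau v_0\|\le2\tau$ always holds, we get $\EE[\|D-\tau v_0\|^2]\to0$. The
dynamics commute with orthogonal maps, so the law of $D-\tau v_0$ is spherically
symmetric and
\[
d\,\EE[\|\pi_kD-\tau\pi_kv_0\|^2]=k\,\EE[\|D-\tau v_0\|^2]\to0 .
\]
Now $\tau$, $v_0$ and $X_0$ are independent, with $\EE[\tau^2]=2\rho^{-2}$ and
$\EE[v_0v_0^\top]=I_d/d$. By the Cauchy--Schwarz inequality we may replace $D$ by
$\tau v_0$ to obtain
\begin{equation}\label{eq:second}
d\,\EE[\pi_kD(\pi_kD)^\top\mid X_0]\to2\rho^{-2}I_k,\qquad
\EE[\|D\|^2\mid X_0]\to2\rho^{-2}\qquad\text{in }L^1 .
\end{equation}
The first of these gives the lower block of $\Sigma$.

\emph{Drift of the coordinates, and mixed moments.} The vectors
$\EE[D\mid X_0=x]$ and $\EE[\Delta D\mid X_0=x]$ are fixed by every orthogonal map
which fixes $x$, so they are multiples of $x$. Put $q=d/\|X_0\|^2$ and
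\[
R=\langle D,X_0\rangle=\tfrac12(\Delta-\|D\|^2).
\]
Taking inner products with $X_0$ identifies the multiples:
\begin{equation}\label{eq:symmetry}
d\,\EE[\pi_kD\mid X_0]=q\,\EE[R\mid X_0]\,z_0,\qquad
\sqrt d\,\EE[\Delta\,\pi_kD\mid X_0]=d^{-1/2}q\,\EE[\Delta R\mid X_0]\,z_0 .
\end{equation}
For each integer $p\ge1$, the variables $q$, $R$, $\Delta$ and $z_0$ are bounded in
$L^p$ as $d\to\infty$. Indeed $2|R|\le|\Delta|+\tau^2$, and the chi-squared density
gives $\EE[q^p]=\prod_{j=1}^pd/(d-2j)$ for $d>2p$. So the second expression in
\eqref{eq:symmetry} tends to $0$ in $L^1$, which gives the off-diagonal blocks of
$\Sigma$. Moreover $q\to1$ in probability, and $\EE[R\mid X_0]\to-\rho^{-2}$ in
probability by \eqref{eq:radial} and \eqref{eq:second}. Hence
$h^{-1}\EE[\pi_kD\mid X_0]+\rho^{-1}z_0$ tends to $0$ in probability. Being bounded
in $L^4$, it tends to $0$ in $L^2$.

\emph{The oscillation.} By \eqref{eq:radius},
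$\omega_0\le d^{-1/2}(|\cT_0|+\tau)^2+\int_0^\tau\|\pi_kv_t\|\,\dif t$. The first
term has fourth moment $O(d^{-2})$. Each $v_t$ has law $\psi_d$ and is independent
of $\tau$. By H\"older's inequality and \eqref{eq:sphere}, the fourth moment of the
second term is thus at most
$\EE[\tau^4]\,\EE[\|\pi_kv_0\|^4]\le3k^2d^{-2}\,\EE[\tau^4]$.
\end{proof}

\subsubsection{Passage to the limit}

Let $\beta_n=\EE[\delta_n\mid X_n]$ and $\overline U_t=U_{\lfloor t/h\rfloor}$.
Then
\begin{equation}\label{eq:linear}
\overline U_t+A\int_0^t\overline U_s\,\dif s=U_0+M^d_t+e_t ,
\end{equation}
where
\[
M^d_t=\sum_{n<\lfloor t/h\rfloor}(\delta_n-\beta_n),\qquad
e_t=\sum_{n<\lfloor t/h\rfloor}(\beta_n+hAU_n)
+\bigl(t-h\lfloor t/h\rfloor\bigr)A\overline U_t .
\]
By stationarity, Lemma~\ref{lem:step} applies to every step. Since
$\EE[\|U_n\|^2]=k+2$,
\[
\EE\sup_{t\le T}\|e_t\|\le T\,\EE\|h^{-1}\beta_0+AU_0\|
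+h\|A\|\sqrt{(T/h+1)(k+2)}\longrightarrow0 .
\]
The process $M^d$ is a martingale for the filtration $\sigma(X_n:n\le t/h)$. The
lemma gives $\EE[\|\beta_0\|^2]=O(h^2)$, and therefore
\begin{gather*}
\langle M^d\rangle_T=\sum_{n<\lfloor T/h\rfloor}
\bigl(\EE[\delta_n\delta_n^\top\mid X_n]-\beta_n\beta_n^\top\bigr)
\longrightarrow T\Sigma\quad\text{in }L^1,\\
\sum_{n<\lfloor T/h\rfloor}\EE[\|\delta_n-\beta_n\|^4]
\le\frac{16T}{h}\,\EE[\omega_0^4]\longrightarrow0 .
\end{gather*}
The first $k$ coordinates contribute negligibly to $y_0$, so by the central limit
theorem $U_0$ converges in law to $V\sim\cN(0,\diag(2,I_k))$. This is the invariant
law of \eqref{eq:OU}. By Proposition~\ref{prop:fclt} and the comment after it, the
right side of \eqref{eq:linear} converges to $V+M$, where $M$ is a Brownian motion
with covariance $\Sigma$, independent of $V$.

The equation $u_t+A\int_0^tu_s\,\dif s=w_t$ has the unique solution
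$u_t=w_t-A\int_0^te^{-(t-s)A}w_s\,\dif s$, which depends continuously on $w$ under
locally uniform convergence. By the continuous mapping theorem, $\overline U$
converges to the stationary solution $(Y,Z)$ of \eqref{eq:OU}.

It remains to return to the original clock. The number $\nu(t)$ of refreshments in
$(0,td]$ is a Poisson process of rate $1/h$, so $\sup_{t\le T}|h\nu(t)-t|\to0$ in
probability. We have
\[
\bigl\|(Y^{\bp,d}_t,Z^{\bp,d,k}_t)-\overline U_t\bigr\|
\le\omega_{\nu(t)}+\|\overline U_{h\nu(t)}-\overline U_t\| .
\]
Both terms tend to $0$ in probability, uniformly in $t\le T$. For the second this
holds because $\overline U$ has a continuous limit. For the first,
\[
\PP\Bigl(\max_{n\le\nu(T)}\omega_n>\epsilon\Bigr)
\le\PP\bigl(h\nu(T)>2T\bigr)+(2T/h+1)\,\epsilon^{-4}\,\EE[\omega_0^4]
\longrightarrow0 .
\]
This proves the convergence of $(Y^{\bp,d},Z^{\bp,d,k})$.

For \eqref{eq:lln} we use the blocking argument of BKR, which they attribute to
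\citet{Kamatani}. Let $I(d,T)$ be the $L^1$ distance between the two sides of
\eqref{eq:lln}. Since $Z^{\bp,d,k}_t\sim\cN(0,I_k)$, replacing $f$ by $\tilde f$
changes $I(d,T)$ by at most $2\int|f-\tilde f|\,\dif\cN(0,I_k)$. We may thus assume
that $f$ is bounded and continuous. Cutting $[0,T]$ into blocks of length $T_0$ and
using stationarity gives
\[
I(d,T)\le I(d,T_0)+2\|f\|_\infty T_0/T .
\]
As $d\to\infty$, the term $I(d,T_0)$ tends to the corresponding quantity for the
Ornstein--Uhlenbeck process $Z$. That quantity tends to $0$ as $T_0\to\infty$,
because $Z$ is ergodic. \qed

\subsection{Proof of Corollary \ref{cor:rho}}

By \eqref{eq:m}, $\sigma(\rho)^2=\rho m$, and
$0<m=\Var(\cT_\tau^2-\cT_0^2)\le4\Var(\cT_0^2)=8$. The bound $|K|\le1$ shows that
$\sigma(\rho)^2$ is continuous and at most $8/\rho$. A positive continuous function
on $(0,\infty)$ which vanishes at both ends has a maximum. \qed

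\end{document}
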